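\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem*{remark}{Remark}
\newtheorem*{problem}{Problem}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Ren}{\mathsf{R}}
\newcommand{\Gas}{\mathcal{N}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\pari}{\operatorname{par}}

\begin{document}
\title{Tiling billiards in triangles and cyclic quadrilaterals:\\ trees, circumcenters and the dimension of the gasket}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}\textbf{Abstract.}\end{center}
We classify the trajectories of the tiling billiard in the periodic tiling generated by any triangle or any cyclic quadrilateral, with no genericity assumption. Every closed trajectory encloses a tree. This proves the Tree conjecture for cyclic quadrilaterals of Hubert and Paris-Romaskevich. A trajectory escapes non-linearly if and only if it passes through the circumcenters and the tile belongs to an explicit gasket, whose triangular part is the Rauzy gasket. In the three-dimensional space of cyclic quadrilaterals, this gasket has Hausdorff dimension at least $7/3$ and upper box dimension less than $3$. The proofs rest on a renormalization of slabs in the diamond lattice.

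\section{Introduction.}
\subsection{From triangles to cyclic quadrilaterals: background and main results.}

Let $\Delta$ be a triangle or a quadrilateral inscribed in a circle. Repeated central symmetries about the midpoints of the sides produce a periodic tiling of the plane by copies of $\Delta$. In the \emph{tiling billiard} \cite{DDRSL16}, a ray moves straight inside each tile and is refracted with index $-1$ at each side. We consider only trajectories that never hit a vertex. A trajectory is \emph{drift-periodic} if it is invariant under a non-zero translation of the tiling. A trajectory that is neither closed nor drift-periodic is \emph{linearly escaping} if it lies in a strip, and \emph{non-linearly escaping} otherwise.

For triangles, Baird-Smith, Davis, Fromm and Iyer \cite{BDFI18} reduced the dynamics to circle exchanges with flips. The main theorem of Hubert and Paris-Romaskevich \cite{HPR18} sorts the trajectories into the four types above. It shows that non-linear escape requires a triangle from the Rauzy gasket and a trajectory through the circumcenters, and it gives the converse almost everywhere on the gasket. Paris-Romaskevich \cite{PR19} completed this classification and proved that closed trajectories in triangle tilings enclose trees.

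For quadrilaterals, \cite[\S7.4]{HPR18} treats rationally independent parameters and trajectories that miss the circumcenters. It asks for the exceptional tiles, and conjectures that closed trajectories still enclose trees. This \emph{Tree conjecture} is restated as open in \cite[Conjecture 3]{PR19} and \cite[Conjecture 4.2]{PR21}.

To state our results, label the vertices of $\Delta$ counterclockwise by $A,B,C,D$. Let $l=(a,b,c,d)$ be the lengths of the arcs $AB,BC,CD,DA$ of the circumcircle, normalized so that $|l|:=a+b+c+d=1$. Triangles are the case $d=0$, $D=A$. We call $\{a,c\}$ and $\{b,d\}$ the two \emph{pairs}. A non-negative vector $l$ is \emph{acute} if each entry is less than $|l|/2$. For a tile, this means that the circumcenter is an interior point.

\begin{definition}[\textbf{\emph{Renormalization and gasket}}]\label{def:R}
Suppose that $a\neq c$ and $b\neq d$. Relabel inside the pairs so that $a>c$ and $b>d$, and put
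\[
\alpha=a-c,\qquad \beta=b-d,\qquad \gamma=c+d,\qquad k=\lfloor d/\alpha\rfloor,\qquad k'=\lfloor c/\beta\rfloor,
\]
\begin{equation}\label{eq:R}
\Ren l=\bigl(d-k\alpha,\ (k+1)\alpha-d,\ (k'+1)\beta-c,\ c-k'\beta\bigr).
\end{equation}
The \emph{gasket} $\Gas$ is the set of $l$ with $|l|=1$ such that $\Ren^n l$ is defined and acute for all $n\geq0$.
\end{definition}

\begin{theorem}\label{thm:main}
Let $\Delta$ be any triangle or cyclic quadrilateral, $l$ its vector, and $\delta$ a trajectory. Exactly one of the following holds.
\begin{itemize}
\item[1.] The trajectory is closed and stable, and the vertices and edges that it encloses form a tree. If this tree has $j$ vertices, the period is $4j+2$ for a triangle and $2j+2$ for a quadrilateral.
\item[2.] The trajectory is drift-periodic, $l\notin\Gas$, and $a+b$, $b+c$, $1$ are dependent over $\Q$.
\item[3.] The trajectory is linearly escaping and $l\notin\Gas$. Its sequence of crossed sides is obtained by a substitution from a coding of an irrational rotation by finitely many intervals.
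\item[4.] The trajectory is non-linearly escaping.
\end{itemize}
Case 4 holds if and only if $l\in\Gas$ and $\delta$ passes through the circumcenters of the tiles it crosses.
\end{theorem}

\begin{theorem}\label{thm:dim}
In the three-dimensional simplex $\{|l|=1\}$ one has
\[
\tfrac73\ \leq\ \dim_H\Gas\ \leq\ \overline{\dim}_{\mathrm{box}}\,\Gas\ <\ 3 .
\]
\end{theorem}

For triangles, $\Gas$ is the Rauzy gasket (Proposition \ref{prop:rauzy}). There Theorem \ref{thm:main} gives a new proof of known statements, and \cite{HPR18,PR19} describe the symbolic dynamics more finely. Theorem \ref{thm:dim} is a counterpart for quadrilaterals of the bounds $1<\dim_H<2$ for the Rauzy gasket \cite{AHS16,GM19}, which Novikov and Maltsev had conjectured.

The closest work on quadrilaterals is by Dynnikov, Hubert, Mercat, Paris-Romaskevich and Skripchenko. As announced in \cite{PR21}, they use a renormalization to show that the chaotic parameters have measure zero. The problem list \cite{OP26} reports a classification of the exceptional tiles by a set called Novikov's gasket. That work was not available to us. We claim no priority for the existence of such a gasket or for its zero measure, and we expect it to agree with $\Gas$ outside countably many planes. We have not found the Tree conjecture for quadrilaterals, the criterion of Theorem \ref{thm:main} for \emph{all} tiles, or the bounds of Theorem \ref{thm:dim} in the literature that we could consult.

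Several of our tools have earlier forms. Replacing curves by the graphs that they surround is Dynnikov's approach to Novikov's problem \cite{D97,D08}. Our renormalization is a kind of Rips machine \cite{BF95}. It extends the fully subtractive algorithm, which was applied to clusters in \cite{MN89} and to triangle tilings in \cite{PR19}. The use of weights in Section \ref{sec:dim} goes back to Kerckhoff \cite{Ke85}. Our lower bound combines norm growth, as in De Leo's work (see \cite{DL26}), with a volume count in the spirit of \cite{F92}.

\subsection{Plan of the paper.}
Section \ref{sec:models} describes a trajectory by a circle exchange and by a cluster in the diamond lattice. Clusters are renormalized in Section \ref{sec:ren}, and the Tree conjecture is proved in Section \ref{sec:tree}. Sections \ref{sec:out} and \ref{sec:in} treat the tiles outside and inside the gasket. Theorem \ref{thm:main} is the union of Propositions \ref{prop:tree}, \ref{prop:out}, \ref{prop:code} and \ref{prop:in}. Theorem \ref{thm:dim} is proved in Section \ref{sec:dim}, and Section \ref{sec:persp} collects open questions.

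\section{Two descriptions of a trajectory.}\label{sec:models}
\subsection{Chords and circle exchanges.}

Call the translates of $\Delta$ \emph{white} and the other tiles \emph{black}. We use the following facts on folding \cite{BDFI18,PR19}; see also \cite[\S2.1]{PR21}. There is a continuous map $p$ from the plane into the circumscribed disc of $\Delta$ which is the identity on $\Delta$, is an isometry on each tile, and sends all vertices to the circle. It sends each trajectory into a chord. The preimage of a chord consists of trajectories, some of which may hit vertices. A trajectory crosses each tile at most once, and a bounded trajectory is closed and stable under perturbation.

Identify the circle with $\R/\Z$, with $A$ at $0$. The chord of $\delta$ cuts the circle into two arcs, of lengths $\tau$ and $1-\tau$. The trajectory passes through the circumcenters exactly when $\tau=\frac12$.

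Carry a tile crossed by $\delta$ to $\Delta$ by a translation or a central symmetry. The oriented segment of $\delta$ then extends to a chord going from $y+\tau$ to $y$. We call $y$ the \emph{position} of $\delta$ in this tile. Passing to the next tile reflects the chord in the perpendicular bisector of the crossed side and reverses it. So the next position is
\[
F(y)=\iota(y)-\tau,
\]
where $\iota$ reverses each of the arcs $AB,BC,CD,DA$ in place. Points whose chord misses $\Delta$ have period $2$. Periodic positions give the closed and the drift-periodic trajectories.

The map $T=F^2$ is an interval exchange. Up to finitely many points, the circle is therefore a finite union of periodic intervals and of \emph{minimal components}. A minimal component is a finite union of intervals in which every infinite half-orbit is dense \cite[\S14.5]{KH95}.

\begin{lemma}\label{lem:strip}
Suppose that $\delta$ lies in a strip, and that its position in a white tile belongs to a minimal component $M$ of $T$. Then $F(M)\neq M$.
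\end{lemma}
\begin{proof}
Let $M_0\subset M$ be the set of points whose orbit meets no discontinuity. Its complement is countable. For $z\in M_0$, let $\delta_z$ be the trajectory with position $z$ in $\Delta$. By minimality, every finite piece of $\delta_z$ crosses, up to translation, the same tiles as a piece of $\delta$. Hence $\delta_z$ lies in a strip parallel to that of $\delta$.

Let $\xi$ be a coordinate along the strips. Since $\delta_z$ crosses no tile twice, $\xi$ tends to $+\infty$ or to $-\infty$ along its forward half. This splits $M_0$ into two $T$-invariant sets $M_+$ and $M_-$.

Suppose that $F(M)=M$. The trajectory $\delta_{F(z)}$ is the image of $\delta_z$ under a central symmetry. So $F$ exchanges $M_+$ and $M_-$, and both are dense. For each $L$, the set of $z\in M_0$ for which $\xi$ exceeds $L$ on the forward half is open in $M_0$ and contains $M_+$. The same holds for values below $-L$ and $M_-$. By Baire's theorem, $\xi$ is unbounded both above and below on the forward half of some $\delta_z$, a contradiction.
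\end{proof}

\subsection{Clusters in the diamond lattice.}

Let $e_a,e_b,e_c,e_d$ be the basis of $\Z^4$, and put $\pari(m)=m_a-m_b+m_c-m_d$.

\begin{definition}[\textbf{\emph{Slabs and clusters}}]
The \emph{diamond lattice} $X$ is the graph whose vertices are the $m\in\Z^4$ with $\pari(m)=0$ (\emph{even} vertices) or $\pari(m)=1$ (\emph{odd} vertices). It has a directed \emph{$i$-edge} $m\to m+e_i$ whenever both ends are vertices. The \emph{height} is $h(m)=l\cdot m$. A \emph{window} is a bounded interval $W$. The \emph{slab} $X_W$ is the subgraph induced on the vertices with height in $W$, and its connected components are \emph{clusters}.
\end{definition}

From an even vertex, the $a$- and $c$-edges go up and the $b$- and $d$-edges go down. At an odd vertex it is the reverse. Exchanging the labels in a pair, or exchanging the two pairs together with the parities, gives an isomorphic structure. The translations of $X$ are the integer vectors with $\pari=0$. Their heights are called \emph{periods}. They form the group generated by $\alpha,\beta,\gamma$, or equally by $a+b$, $b+c$, $|l|$.

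The map
\[
\pi(m)=A+m_a\overrightarrow{AB}+m_b\overrightarrow{BC}+m_c\overrightarrow{CD}+m_d\overrightarrow{DA}
\]
sends $X$ onto the graph of the tiling. It is the quotient by $\Z(1,1,1,1)$, followed for triangles by the contraction of the $d$-edges. Adjacent tiles fold to mirror images in the perpendicular bisector of their common side, which gives
\[
p(\pi(m))=h(m) \bmod 1 .
\]
The linear part of $\pi$ is injective on the plane $\{\pari=h=0\}\subset\R^4$, and a slab is at bounded distance from this plane. Thus a subset of a slab stays near a straight line if and only if its projection does.

Let $I$ be one of the two arcs cut out by the chord of $\delta$, taken half-open, and let $W$ be a lift of $I$ to $\R$. The vertices of the tiling that fold into $I$, or \emph{$I$-vertices}, are the projections of the vertices of $X_W$. In a tile crossed by $\delta$, the $I$-vertices are consecutive and are joined by sides that lift to $X_W$. Two successive tiles along $\delta$ share an $I$-vertex. So all the $I$-vertices along $\delta$ lift to a single cluster, which we denote by $K(\delta)$. If $K(\delta)$ is finite, then $\delta$ is closed. Note also that $\delta$ never crosses the projection of an edge of $X_W$.

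\section{Renormalization of clusters.}\label{sec:ren}
\subsection{One step.}

We keep the notation of Definition \ref{def:R}, without normalizing $l$. Note that $|\Ren l|=|l|-2\gamma$. Given a window $W$, let $W'$ be obtained by lowering its upper endpoint by $\gamma$. The window $W'$ may be empty.

\begin{lemma}\label{lem:ren}
Suppose that $\Ren l$ is defined. The vertex set of $X$ carries a second graph $X'$ with a height $h'$. Up to a change of basis of $\Z^4$ and an additive constant in the height, it is the diamond lattice of $\Ren l$, and it has the following properties.
\begin{itemize}
\item[1.] The vertices of $X'_{W'}$, called \emph{core vertices}, belong to $X_W$. A cluster of $X_W$ without core vertices is a finite path, possibly a point.
\item[2.] Taking core vertices gives a bijection $K\mapsto K'$ from the other clusters of $X_W$ to the clusters of $X'_{W'}$. The graphs $K$ and $K'$ are homotopy equivalent, and the inclusion of the vertices of $K'$ in $K$ is a quasi-isometry for the path metrics.
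\item[3.] If $\Ren l$ is acute and $W$ is closed with $|W|\geq|l|/2$, then every cluster has a core vertex.
\end{itemize}
\end{lemma}
\begin{proof}
A \emph{line} of $X$ is a bi-infinite path made of $a$- and $c$-edges (first kind) or of $b$- and $d$-edges (second kind). Each vertex lies on one line of each kind. Put $u=e_a-e_c$, $v=e_b-e_d$ and
\[
e'_a=e_c-ku,\qquad e'_b=(k+1)u-e_c,\qquad e'_c=(k'+1)v-e_d,\qquad e'_d=e_d-k'v .
\]
These vectors form a basis of $\Z^4$ on which $\pari$ takes the values $1,-1,1,-1$. So they define a diamond lattice $X'$ on the same vertices. We denote its edges by $a',b',c',d'$.

Let $h'=h-d$ on even vertices and $h'=h-c$ on odd vertices. Then $h'$ is affine, and its increments along $e_c,e_d,u,v$ are $d,c,\alpha,\beta$. Its increments along the new basis are therefore the entries of \eqref{eq:R}. In $X'$, the vertices of a line of the first kind form a directed path of $a'$- and $b'$-edges. Those of a line of the second kind form a directed path of $c'$- and $d'$-edges. In other words, $X'$ reconnects each line in the order of $h'$.

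An even vertex is core exactly when $h-d$ and $h+c$ both lie in $W$. An odd vertex is core exactly when $h-c$ and $h+d$ both do. So a vertex is core if and only if its $c$-edge and its $d$-edge lie in $X_W$. If the $a$-edge at a vertex lies in $X_W$, so does its $c$-edge, and likewise for $b$ and $d$. Hence the core vertices are exactly those that meet edges of both kinds in $X_W$.

Along a line of the first kind, successive $c$-edges differ in height by $\alpha>0$. The $a$-edge between two of them lies in $X_W$ if and only if both do. So the edges of $X_W$ on this line, if there are any, form a single path of bounded length. The same holds for the second kind. The part of $X'_{W'}$ on a line is also a path of bounded length, and its vertices are the core vertices of that line. This proves 1.

Let $G$ be the graph with a vertex for each line that contains a core vertex, and an edge for each core vertex, joining its two lines. Both $X'_{W'}$ and the union of the clusters of $X_W$ with core vertices are obtained by gluing paths of bounded length in the pattern of $G$. This proves 2.

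In case 3 we have $|W|\geq\gamma$, so every vertex of $X_W$ has its $c$-edge or its $d$-edge in $X_W$. The steps of $h'$ along the line of this edge are less than $|\Ren l|/2\leq|W'|$. So this line has a core vertex, which lies in the same cluster.
\end{proof}

\subsection{Iterating the renormalization.}

Write $l_n=\Ren^nl$ and $t_n=|l_n|/2$, and let $\alpha_n,\beta_n,\gamma_n,W_n$ be the corresponding quantities. Then
\begin{equation}\label{eq:gap}
|W_n|-t_n=|W|-t_0
\end{equation}
as long as $W_n$ is not empty. The successive images of a cluster are its \emph{descendants}. By Lemma \ref{lem:ren}, a cluster that is infinite or contains a cycle has descendants at every stage where $l_n$ is defined. An entry of $l$ is \emph{dominant} if it is at least $|l|/2$.

\begin{lemma}\label{lem:iter}
\begin{itemize}
\item[1.] If $a$ is dominant and $\Ren l$ is defined, then $k=0$ and the second entry of $\Ren l$ is dominant. Symmetrically, if $b$ is dominant, then $k'=0$ and the third entry is dominant.
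\item[2.] If $l_n$ is defined and $\gamma_n>0$ for all $n$, then along a subsequence three entries of $l_n$ tend to $0$.
\item[3.] If $l\in\Gas$, then $t_n\to0$.
\end{itemize}
\end{lemma}
\begin{proof}
1. We have $\alpha\geq b+d>d$, so $k=0$. The second entry is $a-\gamma\geq|l|/2-\gamma=|\Ren l|/2$.

2. The series $\sum\gamma_n$ converges, so it suffices to show that $\liminf\min(\alpha_n,\beta_n)=0$. If not, then for large $n$ we have $k=k'=0$ and $\Ren l_n=(d,\alpha-d,\beta-c,c)$. The smaller entries of the new pairs are $d$ and $c$. So $\gamma_n$ is eventually constant, a contradiction.

3. An acute vector has $\gamma>0$, and each entry is less than the sum of the other three. Apply 2 and the monotonicity of $t_n$.
\end{proof}

\begin{lemma}\label{lem:inf}
If three entries of $l$ have sum less than $|W|/2$, then every cluster is infinite.
\end{lemma}
\begin{proof}
By symmetry, let these entries be $b,c,d$, in no particular order of size. From any vertex, two edges lead to its translate by $e_c+e_d$, and two edges lead to its translate by $-e_b-e_c$. Make the first move from the lower half of $W$ and the second from the upper half. This walk stays in $X_W$. The two vectors are independent, so it visits infinitely many vertices.
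\end{proof}

The Rauzy gasket \cite{AS13} consists of the positive triples, up to scale, for which one can forever subtract the two smaller entries from the largest and stay positive.

\begin{proposition}\label{prop:rauzy}
The vector $(a,b,c,0)$ lies in $\Gas$ if and only if $(1-2a,1-2b,1-2c)$ lies in the Rauzy gasket.
\end{proposition}
\begin{proof}
Use the coordinates $x_i=|l|-2l_i$, $i=1,2,3$. The triple is acute exactly when all $x_i$ are positive. Subtracting the smallest $l_i$ from the other two is the Rauzy step on $x$, and a triple that is acute after this step was acute before it. For $a>c$, we have $\Ren(a,b,c,0)=(0,a-c,b-g,g)$ with $g=c-k'b$. This is the result of $k'$ steps subtracting $b$ and one step subtracting $g$. If $a=c$, the steps eventually produce a zero entry, so both conditions fail.
\end{proof}

\section{Closed trajectories and the Tree conjecture.}\label{sec:tree}

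\begin{lemma}\label{lem:tree}
For every $l$ and every window, each finite cluster is a tree.
\end{lemma}
\begin{proof}
Suppose that a finite cluster $K$ contains a cycle. After moving the endpoints of $W$ slightly, no vertex of $K$ and no neighbour of $K$ has its height at an endpoint. Then $K$ remains a cluster under small changes of $l$ and $W$. So we may assume that the entries of $l$ are independent over $\Q$. All the $l_n$ then have independent entries, so they are all defined and $\gamma_n>0$. We may also assume that $|W|\neq\sum_n\gamma_n$.

The cluster $K$ has a finite descendant at every stage. Hence $W_n$ is never empty, and $|W_n|$ decreases to $|W|-\sum\gamma_n>0$. By Lemma \ref{lem:iter}, some $l_n$ has three entries with sum less than $|W_n|/2$. This contradicts Lemma \ref{lem:inf}.
\end{proof}

\begin{proposition}\label{prop:tree}
The vertices and edges enclosed by a closed trajectory form a tree. If it has $j$ vertices, the period is $4j+2$ for a triangle and $2j+2$ for a quadrilateral.
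\end{proposition}
\begin{proof}
By stability, we may assume that no vertex folds to an endpoint of the chord of $\delta$. Let $I$ be the arc that corresponds to the inner side of $\delta$, and let $K=K(\delta)$. The graph $\pi(K)$ lies inside $\delta$, so $K$ is finite. By Lemma \ref{lem:tree} it is a tree. Since $|W|<1$, the projection $\pi(K)$ is a tree as well.

Suppose that some tile meeting $\pi(K)$ has only $I$-vertices. Then the complement of $I$ lies in the arc of one side. The other three sides lift to a directed path in $K$ with labels $i_1,i_2,i_3$, where $\{i_1,i_3\}$ is a pair. (For a triangle, we count the degenerate side $d$.) The directed path with labels $i_3,i_2,i_1$ has the same endpoints, so it also lies in $X_W$. The two paths form a cycle in $K$, which is impossible.

So the chord cuts every tile that meets $\pi(K)$. The part of such a tile on the side of $I$ is a polygon which retracts onto a path of $\pi(K)$. The union of these polygons is a regular neighbourhood of the tree $\pi(K)$. It is thus a disc, and its boundary is $\delta$. The trajectory crosses once each edge that leaves the tree. The vertices have degree $6$ or $4$, so the period is $6j-2(j-1)$ or $4j-2(j-1)$.
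\end{proof}

\begin{remark}
A short window has clusters reduced to one vertex. So every cyclic quadrilateral tiling has trajectories of period $4$, and the periods $4n+2$ stated for quadrilaterals in \cite[\S7.4]{HPR18} are not the only ones.
\end{remark}

\section{Tiles outside the gasket.}\label{sec:out}

\begin{proposition}\label{prop:out}
If $l\notin\Gas$, every trajectory lies in a strip. For any $l$, a drift-periodic trajectory can exist only if $a+b$, $b+c$, $1$ are dependent over $\Q$.
\end{proposition}
\begin{proof}
A translation that preserves a trajectory preserves its positions, and hence the folding. It lifts to a non-zero translation of $X$ of height $0$. This gives the second claim.

If the group of periods has rank one, then $p$ is invariant under a lattice of translations, and every trajectory is closed or drift-periodic. Assume that the rank is at least two. Renormalization does not change this group.

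Choose the arc $I$ with $|I|\leq\frac12$, and write $W=[x,x+|I|)$. Let $n$ be the first stage at which $l_n$ is not acute or $\alpha_n\beta_n=0$. By \eqref{eq:gap}, $|W_n|\leq t_n$. In the two cases below, letters and heights refer to stage $n$.

\emph{An entry, say $a$, is dominant.} The slab has no $a$-edges, so $m_a$ is constant on each cluster. The height is not identically zero on the plane $\{\pari=m_a=0\}$, since otherwise $b=c=d=0$ and the rank is one. So each cluster stays near a straight line. By Lemma \ref{lem:ren}, the same is true of $K(\delta)$, and hence of $\delta$.

\emph{A pair has equal entries, say $a=c$.} Then $b\neq d$, because the rank is at least two. If $|W_n|\leq a$, each cluster lies on a line of the second kind and is finite, so $\delta$ is closed.

If $|W_n|>a$, every even vertex with height in $[x,x+|W_n|-a)$ lies on a line of the first kind contained in the slab. This line is invariant under $u=e_a-e_c$, which has height $0$. The corresponding cluster of $X_W$ is invariant under $u$ too, so it contains a $u$-periodic path. The periods are dense, so the projections of such paths occur arbitrarily far on both sides of any given one. The trajectory crosses none of them, and is trapped between two.
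\end{proof}

The next argument follows Zorich \cite{Z84} and Dynnikov \cite{D97}.

\begin{proposition}\label{prop:code}
The sequence of sides crossed by a linearly escaping trajectory is obtained by a substitution from a coding of an irrational rotation by finitely many intervals.
\end{proposition}
\begin{proof}
The position of $\delta$ in a white tile is not periodic, so it lies in a minimal component $M$ of $T$. By Lemma \ref{lem:strip}, $F(M)$ is a different minimal component.

Take two copies of $\R/\Z\times[0,1]$, and glue the top of each to the bottom of the other by $F$. This gives a closed orientable surface carrying the suspension flow of $T$. Each of the two gluing loci is a graph with $2$ vertices and $4$ edges, or with $1$ vertex and $3$ edges for a triangle. So the Euler characteristic is $-4$ and the genus is $3$.

Exchanging the two copies exchanges the subsurfaces swept out by $M$ and $F(M)$. These have disjoint interiors and the same positive genus, which must be $1$. Take a closed transversal in the first one. After capping the boundary, the transversal cuts a torus into an annulus. So the return map preserves the cyclic order as well as the transverse measure. It is therefore a rotation, and it is irrational by minimality. The word read between two returns is constant on each of finitely many intervals.
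\end{proof}

\section{Tiles in the gasket and the exceptional trajectories.}\label{sec:in}

Throughout this section, $l\in\Gas$. We prove the following.

\begin{proposition}\label{prop:in}
Every trajectory that misses the circumcenters is closed, and every trajectory through the circumcenters is non-linearly escaping. More precisely, let $\tau=\frac12$.
\begin{itemize}
\item[1.] If $\alpha_n\neq\beta_n$ for all $n$, then $T$ is minimal on the whole circle.
\item[2.] If $\alpha_n=\beta_n$ for some $n$, then each half of a trajectory has an asymptotic direction but lies in no strip.
\end{itemize}
\end{proposition}

The equality $\alpha=\beta$ says that a diagonal of the tile is a diameter. The behaviour in case 2 is of the kind found by Tsarev in Novikov's problem; see \cite{D97,DS15}.

\subsection{Periodic orbits.}

\begin{lemma}\label{lem:per}
If $\tau\neq\frac12$, all trajectories are closed. If $\tau=\frac12$, then $T$ has no periodic interval, and no trajectory is closed or drift-periodic.
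\end{lemma}
\begin{proof}
If $|W|<\frac12$, then $W_n$ is eventually empty, by \eqref{eq:gap} and Lemma \ref{lem:iter}. So all clusters are finite. This gives the first claim.

Let $\tau=\frac12$. Every diameter crosses $\Delta$, so it suffices to exclude closed and drift-periodic trajectories. Along a drift-periodic trajectory, the $I$-vertices have finitely many heights, all interior to $W$. They would lie in an infinite cluster of a window shorter than $\frac12$, which is impossible.

A closed trajectory is stable. So it would give a finite cluster for some closed window with $|W|>\frac12$. By part 3 of Lemma \ref{lem:ren}, this cluster has finite descendants at all stages. But $|l_n|\to0$ and $|W_n|\to|W|-\frac12>0$, contradicting Lemma \ref{lem:inf}.
\end{proof}

\subsection{The minimal case.}

A \emph{loop} in a slab is a bi-infinite path without backtracking that either runs periodically around a cycle or is invariant under a non-zero translation.

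\begin{lemma}\label{lem:loop1}
If $\tau=\frac12$ and $T$ is not minimal, then the slab of some closed window of length $\frac12$ contains a loop.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:per}, there is a minimal component $M$ whose boundary is finite and non-empty. Fix a diameter for which the position in $\Delta$ lies in $\partial M$. Its preimage under $p$ meets each tile in one segment. We orient these segments so that the same half-disc is always on the left. \emph{Mark} a segment if its tile is white with position in $\partial M$, or black with position in $\partial F(M)$.

We claim that the graph formed by the marked segments has no vertex of degree one. At an interior point of an edge of the tiling, $F$ is a local isometry exchanging $M$ and $F(M)$. So a marked segment continues into a marked segment there.

Now let $Q$ be a vertex of the tiling that folds to an endpoint of the diameter. Rotate the diameter by a small generic angle, in either direction. Each edge at $Q$ is crossed near $Q$ for exactly one of the two rotations, and the two edges of a tile at $Q$ correspond to opposite rotations. Record for each edge whether the trajectory crossing it has its white positions in $M$. A tile at $Q$ has a marked segment exactly when the records of its two edges differ. So an even number of marked segments end at $Q$, which proves the claim.

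The marked graph thus contains a simple closed curve or an infinite simple path. In the second case, two tiles along the path have the same colour and the same position. The translation between them preserves $p$. Repeating the part between them gives a periodic unbounded curve in the preimage of the diameter.

Let $I$ be one of the two closed half-circles and $W$ a lift of it. In each tile, push the curve to the boundary of the tile, through the part that lies on the side of $I$. After erasing the spurs along incomplete edges, we obtain a walk that lifts to $X_W$. In the unbounded case this lift is invariant under a non-zero translation, and removing the backtracks gives a loop.

In the closed case, take a point $z$ just inside the curve, next to one of its segments. Choose $I$ on the side of the diameter that does not contain $p(z)$. The pushing avoids $z$, so the walk winds once around $z$. Hence $X_W$ contains a cycle.
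\end{proof}

\begin{lemma}\label{lem:loop2}
If the slab of a closed window of length $\frac12$ contains a loop, then $\alpha_n=\beta_n$ for some $n$.
\end{lemma}
\begin{proof}
Cut the loop $\omega$ into \emph{runs}, that is, maximal subpaths that follow the direction of the edges or go against it. Since $\gamma>0$, the runs are finite. The \emph{length} of a run is its variation of height, which is at most $t_0$.

Let $\Theta$ replace each edge of $X$ by the path of $X'$ with the same endpoints along the same line:
\[
\Theta(c)=(a'b')^ka',\quad \Theta(a)=(a'b')^{k+1}a',\quad \Theta(d)=(d'c')^{k'}d',\quad \Theta(b)=(d'c')^{k'+1}d' .
\]
Let $\omega'$ be $\Theta(\omega)$ with the backtracks removed. The path $\omega$ changes lines infinitely often, always at core vertices. The path $\omega'$ joins the same core vertices along the same lines. So $\omega'$ is a loop in $X'_{W'}$. Since $\Theta$ preserves directed paths, $\omega'$ has at most as many runs per period as $\omega$.

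Suppose that the two numbers are equal, so that no run is entirely cancelled. Consider a local minimum of $\omega$ at an even vertex. The two runs going up from it start with $a$ and with $c$. We have $\Theta(a)=\Theta(c)b'a'$. The run starting with $c$ is not entirely cancelled, so it has a second edge, whose image starts with $d'$. Hence exactly $\Theta(c)$ is cancelled. The new minimum is the upper end of the $c$-edge, and its height $h'$ equals the height $h$ of the old minimum.

The same holds at an odd minimum, with $d$ in place of $c$. At a maximum, the same argument moves the turning point to the lower end of a $c$- or $d$-edge. There $h'$ is the old maximal height minus $\gamma$. So every run gets shorter by exactly $\gamma$.

Now iterate. From some stage on, the number of runs is constant. After that stage, the length $s_n$ of a given run satisfies $0\leq s_n\leq t_n$, and $t_n-s_n$ is constant. Since $t_n\to0$, all runs have length exactly $t_n$.

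Fix such a stage and a local minimum, which by symmetry we take to be even. Consider the run that starts there with $a$. It has more than one edge, because $a<t_n$. It has fewer than three, because $a+d+c=2t_n-b>t_n$. Finally $a+b>t_n$. So $a+d=t_n=b+c$, which means that $\alpha_n=\beta_n$.
\end{proof}

Lemmas \ref{lem:loop1} and \ref{lem:loop2} prove statement 1 of Proposition \ref{prop:in}. In that case, Lemma \ref{lem:strip} shows that no trajectory through the circumcenters lies in a strip.

\subsection{The case of a diameter.}

Suppose that $\alpha_n=\beta_n$. Letters now refer to stage $n$, and we write $t=t_n$. Thus
\[
t=a+d=b+c=\alpha+c+d ,
\]
and acuteness means that $c,d>0$.

\begin{lemma}\label{lem:arith}
The ratio $\alpha/t$ is irrational, and $d\notin\Lambda:=\Z t+\Z\alpha$.
\end{lemma}
\begin{proof}
Put $g=d-k\alpha$ and $g'=c-k'\alpha$. The next vector is $(g,\alpha-g,\alpha-g',g')$. Its half-sum is $t^*=\alpha$, and both of its pairs have difference $\alpha^*=|\alpha-g-g'|$. So the equality $\alpha=\beta$ persists. Since $g+g'\equiv t \bmod\alpha$, the group $\Lambda$ is unchanged. It contains all the later $t_n$, which tend to $0$, so $\alpha/t$ is irrational.

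Suppose that $d\in\Lambda$. Then $c$ and all later entries lie in $\Lambda$. Let $i(\cdot)$ be the coefficient of $t$ in the basis $(t,\alpha)$, and $i^*(\cdot)$ the coefficient of $t^*$ in the basis $(t^*,\alpha^*)$. As $i(c)+i(d)=1$, the integer $N=\max(i(c),i(d))$ is positive. We show that it decreases strictly at each step, which is absurd.

By symmetry, assume that $i(g)=i(d)=N$. If $g+g'<\alpha$, the smaller entries of the new pairs are $g$ and $g'$. In this case put $x=g$, so that $i(x)=N$ and $i(\alpha^*)=-1$. If $g+g'>\alpha$, they are $\alpha-g$ and $\alpha-g'$. In this case put $x=\alpha-g$, so that $i(x)=-N$ and $i(\alpha^*)=1$.

In both cases $x+N\alpha^*=j\alpha$ for an integer $j$, and $j=i^*(x)$. The other small entry is $\alpha-\alpha^*-x$, and it is positive. Hence
\[
0<j\alpha<\alpha+(N-1)\alpha^*\leq N\alpha .
\]
The new value of $N$ is $\max(j,1-j)=j<N$.
\end{proof}

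We use Kesten's theorem \cite{K66}. Let $\theta$ be irrational, let $J\subset\R/\Z$ be an interval, and let $z\in\R/\Z$. If $\#\{0\leq j<N: z+j\theta\in J\}-N|J|$ is bounded in $N$, then $|J|\in\Z+\Z\theta$.

\begin{proof}[Proof of statement 2 of Proposition \ref{prop:in}]
By Lemma \ref{lem:per}, $K(\delta)$ is infinite. Consider its descendant at stage $n$, and shift the heights so that $W_n=[0,t)$.

An even vertex of height $z$ has its $a$-edge in the slab if $z<d$, and its $d$-edge otherwise. In the same way, every vertex has exactly one of its $a$- and $d$-edges, and exactly one of its $b$- and $c$-edges. So the descendant is a bi-infinite path. Two steps along it send $z$ to $z+\alpha \bmod t$.

After $2N$ steps, the number of $a$-edges used is
\[
\nu_N=\#\{0\leq j<N:\ z+j\alpha\bmod t\in[0,d)\}.
\]
Since the height stays bounded, the number of $c$-edges used is $\nu_N+N\alpha/t+O(1)$. So the displacement is
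\[
\nu_N\,(e_a+e_d-e_b-e_c)+N\Bigl(e_b-e_d-\frac{\alpha}{t}(e_b+e_c)\Bigr)+O(1),
\]
and the two vectors here are independent. We have $\nu_N/N\to d/t$. On the other hand, $\nu_N-Nd/t$ is unbounded, by Lemma \ref{lem:arith} and Kesten's theorem. So this half of the path has an asymptotic direction and stays near no straight line. The same holds for the other half.

The $I$-vertices along a half of $\delta$ form a walk in $K(\delta)$ that leaves every finite set. By the quasi-isometry of Lemma \ref{lem:ren}, this walk is at bounded Hausdorff distance from a half of the path. This completes the proof of Proposition \ref{prop:in}, and with it the proof of Theorem \ref{thm:main}.
\end{proof}

\section{The dimension of the gasket.}\label{sec:dim}
\subsection{Branches and weights.}

A \emph{branch} of $\Ren$ is a choice of the larger entry in each pair and of integers $k,k'\geq0$. On a branch, the vector $l$ is recovered from $\Ren l=(a',b',c',d')$ by
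\begin{equation}\label{eq:inv}
\alpha=a'+b',\quad \beta=c'+d',\quad d=a'+k\alpha,\quad c=d'+k'\beta,\quad a=c+\alpha,\quad b=d+\beta .
\end{equation}
So each branch maps onto the whole positive cone, and its inverse is a non-negative matrix in $GL_4(\Z)$. For a word $w$ of branches, let $A_w$ be the product of these matrices. The \emph{cylinder} $C_w$ is the intersection of $A_w\R_{\geq0}^4$ with the simplex. The \emph{weights} $q=(q_a,q_b,q_c,q_d)$ of $w$ are the column sums of $A_w$. The normalized volume of $C_w$ is $1/(q_aq_bq_cq_d)$.

The two pairs always have the same total weight $S=S_w$. Indeed, this holds for the empty word, with $S=2$. By \eqref{eq:inv}, one more branch gives
\begin{equation}\label{eq:weights}
q'=(U+S,\ U,\ V,\ V+S),\qquad U=q_a+kS,\qquad V=q_b+k'S,\qquad S'=S+U+V .
\end{equation}

\subsection{The upper bound.}

Let the entries of $l$ be independent exponential variables of rate $1$. Then $l/|l|$ is uniform in the simplex. Given the first $n$ branches, the entries of $l_n$ are independent exponential variables whose rates are the weights. Let $\mu_n$ be the least weight. By \eqref{eq:weights}, $\mu_{n+1}\geq\mu_n$ and $S_{n+1}\geq S_n+2\mu_n$. By Lemma \ref{lem:iter}, a dominant entry passes its dominance and its weight to an entry of the next vector.

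\begin{lemma}\label{lem:prob}
Conditionally on the first $n$ branches, the following hold.
\begin{itemize}
\item[1.] An entry of weight $\mu_n$ is dominant with probability at least $1/8$. An entry of weight $q_i>\mu_n$ is dominant with probability at most $\mu_n/q_i$.
\item[2.] The vector $l_n$ is acute with probability at most $8\mu_n/S_n$.
\item[3.] For $y>0$, $\Prob(\mu_{n+1}\geq y)\leq2\mu_n/y$ and $\Prob(S_{n+1}\geq y)\leq6S_n/y$.
\end{itemize}
\end{lemma}
\begin{proof}
1. The $i$-th entry is dominant with probability $\prod_{j\neq i}q_j/(q_i+q_j)$.

2. Take an entry of weight $\mu_n$ and the lighter entry of the other pair. If $l_n$ is acute, their difference is less in absolute value than the sum of the two remaining entries. These have weights at least $S_n/2$, so their sum has mean at most $4/S_n$. The density of the first entry is at most $\mu_n$, and the bound follows.

3. The entry of weight $q_a$ is the larger one in its pair with probability $q_c/S$. Given this, $\alpha$ and $d$ are independent exponential variables of rates $q_a$ and $S$. So $\Prob(k\geq j)=q_a/(q_a+jS)$, and $U\geq y$ has conditional probability at most $q_a/y$. Adding the two choices gives
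\[
\Prob(U\geq y)\leq\frac{2q_aq_c}{Sy}\leq\frac{2\min(q_a,q_c)}{y}\leq\frac Sy ,
\]
and likewise for $V$. Now use $\mu_{n+1}=\min(U,V)$. For the second bound, we may assume that $y\geq3S$. Then $S'\geq y$ forces $\max(U,V)\geq y/3$.
\end{proof}

\begin{lemma}\label{lem:moment}
Let $\mu_\infty=\lim\mu_n$ and $\eta=1/400$. Then $\Ex\,\mu_\infty^\eta\leq16$.
\end{lemma}
\begin{proof}
Condition on the first $n$ branches and put $\mu=\mu_n$. Let $\sigma\leq\infty$ be the first later time at which the least weight increases. If an entry of weight $\mu$ is dominant, then $\sigma=\infty$. So $\Prob(\sigma<\infty)\leq7/8$.

Let $y>1$ and $N=\lceil\sqrt y\,\rceil$. The probability that $\sigma\leq n+N$ and $\mu_\sigma\geq y\mu$ is at most $2N/y$. If instead $n+N<\sigma<\infty$ and $\mu_\sigma\geq y\mu$, then at time $n+N$ the least weight is $\mu$ and $S\geq2N\mu$. At that time, the vector is either acute or has a dominant entry of weight at least $y\mu$. By Lemma \ref{lem:prob}, this has probability at most $4/N+3/y$. Altogether,
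\[
\Prob(\sigma<\infty,\ \mu_\sigma\geq y\mu)\leq 11/\sqrt y .
\]
It follows that
\[
\Ex\bigl[(\mu_\sigma/\mu)^\eta\,\mathbf 1_{\sigma<\infty}\bigr]\leq\frac78+\int_1^\infty11\eta\, y^{\eta-3/2}\,dy=\frac78+\frac{11}{199}<\frac{15}{16}.
\]
Let $\sigma_0=0$ and let $\sigma_1,\sigma_2,\dots$ be the successive times of increase. By induction, $\Ex[\mu_{\sigma_j}^\eta\mathbf 1_{\sigma_j<\infty}]\leq(15/16)^j$. Summing over $j$ proves the lemma.
\end{proof}

Fix a large integer $L$, and let $n$ be the first time at which $S_n\geq L$. Then $n\leq L$. By Lemmas \ref{lem:prob} and \ref{lem:moment},
\[
\Prob(l_n\text{ is acute})\leq\Ex\min(1,8\mu_\infty/L)\leq16(8/L)^\eta,\qquad \Prob(S_n\geq L^3)\leq6/L .
\]
So, outside a set of volume $O(L^{-\eta})$, the simplex is covered by the cones $A_wH$ with $S_w<L^3$, where $H$ is one of the four cones on which an entry is dominant. The entries of such an $A_w$ are integers in $[0,L^3)$, so there are at most $4L^{48}$ of these cones. They are simplicial, and their interiors miss $\Gas$.

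Hence the $\varepsilon$-neighbourhood of $\Gas$ has volume $O(L^{-\eta}+\varepsilon L^{48})$. Taking $L$ close to $\varepsilon^{-1/49}$ gives
\[
\overline{\dim}_{\mathrm{box}}\,\Gas\leq3-\eta/49<3 .
\]

\subsection{The lower bound.}

By \eqref{eq:inv}, every $A_w$ maps $r=(1,-1,1,-1)$ to $\pm r$. Let $\bar A_w$ be the induced map of $E=\R^4/\R r$. It has determinant $\pm1$.

\begin{lemma}\label{lem:wedge}
The norms of $\bar A_w$ and $\Lambda^2\bar A_w$ are $O(S_w)$, uniformly in $w$.
\end{lemma}
\begin{proof}
The entries of $A_w$ are at most $S_w$, which gives the first bound. In dimension three, the second is equivalent to $\|\bar A_w^{-1}\|=O(S_w)$.

To two entries of $A_w^{-1}l$, associate their difference if they form a pair, and their sum otherwise. This is a linear form in $l$ that vanishes on $r$. We claim that its $\ell^1$-norm is at most the total weight of the two other entries. This suffices, because differences and sums of this kind span the dual of $E$.

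The claim holds for the empty word. If it holds for $w$, then $\|\alpha\|,\|\beta\|\leq S$ and $\|\gamma\|\leq q_a+q_b$. So $\psi=\gamma-k\alpha-k'\beta$ has norm at most $U+V$. After one more branch, the six forms are
\[
a'+b'=\alpha,\quad c'+d'=\beta,\quad a'+d'=\psi,\quad a'-c'=\psi-\beta,\quad d'-b'=\psi-\alpha,\quad b'+c'=\alpha+\beta-\psi .
\]
By \eqref{eq:weights}, the required bounds are $2V+S$, $2U+S$, $U+V$, $S'$, $S'$ and $U+V+2S$. They all follow from the triangle inequality.
\end{proof}

Put $s=10/3$. For fixed $k,k'$, the mean of $S'/S$ over the four choices of larger entries is $k+k'+2$. By convexity, summing over all branches gives
\[
\sum (S'/S)^{-s}\ \geq\ \lambda:=4\sum_{j\geq2}(j-1)j^{-s}.
\]
The terms with $j\leq10$ add up to more than $0.236$. The others add up to more than $\int_{11}^\infty(x-1)x^{-s}dx>0.028$. So $\lambda>1$, and the sum of $S_w^{-s}$ over the words of length $n$ tends to infinity with $n$.

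Let $\kappa$ be the branch with $a>c$, $b>d$ and $k=k'=1$. The columns of $A_\kappa$ are
\[
(1,2,0,2),\qquad(1,1,0,1),\qquad(1,1,1,0),\qquad(2,1,2,0).
\]
They are acute, and $A_\kappa^2$ is positive. By \eqref{eq:weights}, appending $\kappa$ multiplies $S$ by a factor between $3$ and $5$, and makes every weight at least one fifth of the new $S$. We can therefore choose a finite set $\mathcal W$ of words of equal length, all ending with $\kappa\kappa$, such that
\[
Z:=\sum_{w\in\mathcal W}S_w^{-s}\geq1 .
\]
The entries of $A_{w'}$ add up to $2S_{w'}$. So, if $w$ ends with $\kappa$, then for any word $w'$,
\begin{equation}\label{eq:mult}
\tfrac15S_wS_{w'}\leq S_{ww'}\leq S_wS_{w'} .
\end{equation}

Let $w=w_1\cdots w_N$ with $w_i\in\mathcal W$. The map $\Lambda^2A_w$ preserves $r\wedge\R^4\cong E$, and the quotient is $\Lambda^2E$. So it is block triangular, with diagonal blocks $\pm\bar A_w$ and $\Lambda^2\bar A_w$. Its off-diagonal block is a sum of $N$ terms. By Lemma \ref{lem:wedge} and \eqref{eq:mult}, the $i$-th term has norm
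\[
O(S_{w_1\cdots w_{i-1}}S_{w_{i+1}\cdots w_N})=O(S_w).
\]
Thus the wedge product of two columns of $A_w$ is $O(NS_w)$. The column sums lie between $S_w/5$ and $S_w$, so
\begin{equation}\label{eq:cyl}
\operatorname{diam}C_w=O(N/S_w),\qquad \operatorname{vol}C_w\geq S_w^{-4}.
\end{equation}

An infinite sequence in $\mathcal W$ thus determines one point of the simplex. Since $A_\kappa^2$ is positive, the iterates of this point are positive and follow the prescribed branches. They are acute infinitely often, and hence always, by Lemma \ref{lem:iter}. So the point lies in $\Gas$.

Let $\nu$ be the image in $\Gas$ of the Bernoulli measure with probabilities $S_w^{-s}/Z$. By \eqref{eq:mult}, a concatenation $w$ has Bernoulli probability at most $S_w^{-s}$. Stop each sequence at the first $N$ for which $S_{w_1\cdots w_N}\geq L$. Then $S_w=O(L)$ and $N=O(\log L)$, and the stopped cylinders have disjoint interiors.

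By \eqref{eq:cyl}, the stopped cylinders that meet a ball $B$ of radius $1/L$ all lie in a ball of radius $O(\log L/L)$. Comparing volumes, there are $O(L\log^3L)$ of them. Hence
\[
\nu(B)=O(L^{1-s}\log^3L).
\]
The mass distribution principle gives $\dim_H\Gas\geq s-1=7/3$. This completes the proof of Theorem \ref{thm:dim}.

\begin{remark}
The tiles in case 2 of Proposition \ref{prop:in} lie in countably many planes. So the Hausdorff dimension of $\Gas$ is carried by the tiles for which $T$ is minimal.
\end{remark}

\section{Perspectives and open questions.}\label{sec:persp}
\subsection{The exact dimension.}

We have not determined the dimension of $\Gas$, and we do not expect either bound to be sharp.

\begin{problem}
Compute $\dim_H\Gas$, and decide whether it equals the box dimension.
\end{problem}

\subsection{More than four sides.}

The map $F=\iota-\tau$ makes sense for any number $n$ of arcs, each reversed in place. Conjecture 2 of \cite{HPR18} predicts that $F$ can be minimal only if $\tau=\frac12$. An elementary example, which may be known, shows that this fails for every $n\geq5$.

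Choose an even $m\geq4$ with $m<n\leq2m$, and put $\tau=1/m$. Cut the circle into $m$ equal arcs, and split $n-m$ of them in two. On each of the $m$ arcs, viewed as $\R/\tau\Z$, the map $\iota$ is a reflection. The map $F$ permutes these arcs cyclically. So $F^m$ acts on each of them as a rotation, by a signed sum of the splitting parameters. For generic parameters this rotation is irrational, and $F$ is minimal.

\begin{problem}
For $n\geq5$, describe the parameters for which $F$ is minimal.
\end{problem}

\begin{thebibliography}{DDRSL16}
\bibitem[AHS16]{AHS16} A. Avila, P. Hubert, A. Skripchenko, \emph{On the Hausdorff dimension of the Rauzy gasket}, Bull. Soc. Math. France 144, 539--568 (2016)
\bibitem[AS13]{AS13} P. Arnoux, S. Starosta, \emph{The Rauzy gasket}, in Further Developments in Fractals and Related Fields, Birkh\"auser, 1--23 (2013)
\bibitem[BDFI18]{BDFI18} P. Baird-Smith, D. Davis, E. Fromm, S. Iyer, \emph{Tiling billiards on triangle tilings, and interval exchange transformations}, arXiv:1809.07876 (2018)
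\bibitem[BF95]{BF95} M. Bestvina, M. Feighn, \emph{Stable actions of groups on real trees}, Invent. Math. 121, 287--321 (1995)
\bibitem[DDRSL16]{DDRSL16} D. Davis, K. DiPietro, J. Rustad, A. St Laurent, \emph{Negative refraction and tiling billiards}, arXiv:1502.02053
\bibitem[DL26]{DL26} R. De Leo, \emph{Rigorous computation of norm exponents of real and complex self-projective IFS, with applications to circle packings, continued fractions and the Levitt--Yoccoz gaskets}, arXiv:2611.36932 (2026)
\bibitem[D97]{D97} I. Dynnikov, \emph{Semiclassical motion of the electron. A proof of the Novikov conjecture in general position and counterexamples}, Amer. Math. Soc. Transl. Ser. 2, 179, 45--73 (1997)
\bibitem[D08]{D08} I. Dynnikov, \emph{Interval identification systems and plane sections of 3-periodic surfaces}, Proc. Steklov Inst. Math. 263, 65--77 (2008)
\bibitem[DS15]{DS15} I. Dynnikov, A. Skripchenko, \emph{Symmetric band complexes of thin type and chaotic sections which are not quite chaotic}, arXiv:1501.06866 (2015)
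\bibitem[F92]{F92} K. Falconer, \emph{The dimension of self-affine fractals II}, Math. Proc. Cambridge Philos. Soc. 111, 169--179 (1992)
\bibitem[GM19]{GM19} R. Guti\'errez-Romo, C. Matheus, \emph{Lower bounds on the dimension of the Rauzy gasket}, arXiv:1902.04516 (2019)
\bibitem[HPR18]{HPR18} P. Hubert, O. Paris-Romaskevich, \emph{Triangle tiling billiards and the exceptional family of their escaping trajectories: circumcenters and Rauzy gasket}, arXiv:1804.00181 (2018)
\bibitem[KH95]{KH95} A. Katok, B. Hasselblatt, \emph{Introduction to the modern theory of dynamical systems}, Cambridge University Press (1995)
\bibitem[Ke85]{Ke85} S. Kerckhoff, \emph{Simplicial systems for interval exchange maps and measured foliations}, Ergodic Theory Dynam. Systems 5, 257--271 (1985)
\bibitem[K66]{K66} H. Kesten, \emph{On a conjecture of Erd\H{o}s and Sz\"usz related to uniform distribution mod 1}, Acta Arith. 12, 193--212 (1966)
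\bibitem[MN89]{MN89} R. Meester, T. Nowicki, \emph{Infinite clusters and critical values in two-dimensional circle percolation}, Israel J. Math. 68, 63--81 (1989)
\bibitem[OP26]{OP26} B. Albach et al., \emph{Open problems in billiards and quantitative symplectic geometry}, contribution of O. Paris-Romaskevich, arXiv:2602.12896 (2026)
\bibitem[PR19]{PR19} O. Paris-Romaskevich, \emph{Trees and flowers on a billiard table}, arXiv:1907.01178 (2019)
\bibitem[PR21]{PR21} O. Paris-Romaskevich, \emph{Tiling billiards and Dynnikov's helicoid}, Tr. Mosk. Mat. Obs. 82:1, 157--174 (2021), arXiv:2102.10201
\bibitem[Z84]{Z84} A. Zorich, \emph{A problem of Novikov on the semiclassical motion of an electron in a uniform almost rational magnetic field}, Russian Math. Surveys 39:5, 287--288 (1984)
\end{thebibliography}
\end{document}
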